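\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Algebraic Enclosure of the Bound States of the Klein--Gordon Equation with Unequal Kratzer Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The bound states of a spinless particle in unequal scalar and vector Kratzer potentials are determined for all radial and angular quantum numbers, provided that the scalar core is repulsive and dominant. The tridiagonal determinants behind the known conditionally exact solutions are shown to bound the true levels from both sides when the solvability condition fails. For wells of molecular type the width of these bounds is exponentially small, uniformly in the radial quantum number. An exact quantization condition is then obtained as a nested sequence of algebraic inequalities, together with a rate of convergence.

\bigskip

The Klein--Gordon (K-G) equation is exactly solvable for equal scalar and vector Kratzer potentials \cite{qiang} and for mixed Coulomb potentials \cite{castro}. For unequal Kratzer potentials Ko\c{c}ak \cite{kocak} proposed a closed $s$-wave spectrum in which the term $V_S^2-V_V^2$ leaves the energies unchanged. As shown below, that formula is not exact. Saad, Hall and Ciftci \cite{saad} found exact solutions in $d$ dimensions (see also \cite{agboola}). These are of quasi-exact type \cite{razavy,bender}: the energy has to satisfy two equations at once, so they describe single levels at special couplings.

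At general couplings the equation is of double confluent Heun type. Its connection problem has been treated by Jaff\'e expansions \cite{lay}, by numerical matching of Floquet solutions \cite{abad} and by conformal blocks \cite{bonelli}. For the symmetric double well of this class, Ren and Wu \cite{ren} recently obtained weak-coupling expansions, a spectral determinant from a four-term recurrence, and a bound on the number of levels below the barrier. These methods lead to transcendental conditions or asymptotic formulae for the levels.

In this Letter we remove the constraints of \cite{saad} and obtain rigorous algebraic bounds on the individual levels. Result A is an interlacing theorem which contains the quasi-exact solutions as its case of equality. Result B turns it into energy bounds of explicit width. Result C gives enclosures that converge to the exact spectrum for all couplings with $A_1>|A_2|$, in the notation of Eq.~(\ref{pot}). We use the observation of Handy and co-workers \cite{handy} that suitably weighted moments of an eigenfunction are Bender--Dunne polynomials \cite{bender}. They derive hierarchies of numerical bounds from moment relations. The new step here is to count the sign changes of the moments, which brackets excited states by two explicit finite determinants.

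With $\hbar=c=1$, the radial K-G equation in $d$ dimensions is
\begin{equation}\label{kg}
T(E)\psi\equiv-\psi''+\left[\frac{L^2-\frac14}{r^2}+(m+V_S)^2-(E-V_V)^2\right]\psi=0,
\end{equation}
where $L=|\ell+d/2-1|$. The equation of \cite{kocak} has $L=\frac12$. By a \emph{level} we mean an energy $-m<E<m$ at which (\ref{kg}) has a nonzero solution in $L^2(0,\infty)$. The potentials are
\begin{equation}\label{pot}
V_S=\frac{A_1}{r^2}-\frac{B_1}{r},\qquad V_V=\frac{A_2}{r^2}-\frac{B_2}{r},\qquad A_1>|A_2|,
\end{equation}
with arbitrary real $B_1,B_2$. Put $A_\pm=A_1\pm A_2$, $B_\pm=B_1\pm B_2$, $a=\sqrt{A_+A_-}$, $\kappa=\sqrt{m^2-E^2}$, and
\begin{equation}\label{par}
\begin{gathered}
g=4a\kappa,\qquad \nu=\frac{mB_1+EB_2}{\kappa},\qquad \beta=\frac{A_1B_1-A_2B_2}{a},\\
N=\nu+\beta-1,\qquad \Theta=L^2+B_+B_-+2(mA_1+EA_2)+2a\kappa .
\end{gathered}
\end{equation}
The substitution $z=2a/r$, $\psi=\sqrt r\,y(z)$ gives $r^{3/2}T\psi=(\Theta-H)y$, where
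\begin{equation}\label{H}
H=\Big(z\frac{d}{dz}\Big)^2-\frac14\Big(z-\frac gz\Big)^2+\beta z+\frac{g\nu}{z}.
\end{equation}

In the variable $\ln z$, the operator $-H$ is a Schr\"odinger operator with a confining double Morse potential. Hence $H$ has simple eigenvalues $\lambda_0>\lambda_1>\dots\to-\infty$ in $L^2(dz/z)$, and the eigenfunction $y_n$ has $n$ nodes. Each $\lambda_n$ is real analytic in $g>0$, $\nu$ and $\beta$ \cite{kato}. The solutions of $Hy=\Theta y$ behave as
\begin{equation}\label{ends}
z^{\pm\beta-1/2}e^{\mp z/2}\quad(z\to\infty),\qquad z^{1/2\mp\nu}e^{\mp g/2z}\quad(z\to0),
\end{equation}
and square integrability of either $\psi$ or $y$ selects the upper signs. Thus $E$ is a level with $n$ nodes exactly when
\begin{equation}\label{fn}
f_n(E)\equiv\Theta-\lambda_n=0 .
\end{equation}
The numbers $f_0<f_1<\dots$ are the min--max values of $\int\psi\,T\psi\,dr\big/\int\psi^2r^{-2}dr$, on a form domain that does not depend on $E$.

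We first study $\lambda_n$, treating $g>0$, $\nu$ and $\beta$ as free parameters. Let
\[
s_k=\nu-\tfrac12-k,\qquad e_k=z^{-s_k}e^{-(z+g/z)/2},\qquad b_k=gk(N+1-k).
\]
Direct differentiation gives
\begin{equation}\label{tri}
He_k=s_k^2e_k+(N-k)e_{k+1}+gk\,e_{k-1}.
\end{equation}
The associated Bender--Dunne polynomials are
\begin{equation}\label{P}
P_{k+1}(\lambda)=(\lambda-s_k^2)P_k(\lambda)-b_kP_{k-1}(\lambda),\qquad P_0=1,\quad P_{-1}=0 .
\end{equation}
Let $K$ be the smallest nonnegative integer greater than $N$, so that $b_1,\dots,b_K\ge0$. For $k\le K+1$ we have $P_k=\det(\lambda-J_k)$, where $J_k$ is the real symmetric tridiagonal matrix with diagonal $s_0^2,\dots,s_{k-1}^2$ and off-diagonal $\sqrt{b_1},\dots,\sqrt{b_{k-1}}$. Denote the eigenvalues of $J_K$ and $J_{K+1}$ by
\[
\xi_0>\dots>\xi_{K-1}\qquad\text{and}\qquad \eta_0\ge\dots\ge\eta_K .
\]

If $N$ is a nonnegative integer, the span of $e_0,\dots,e_N$ is invariant by (\ref{tri}). It contains $K=N+1$ eigenfunctions with the distinct eigenvalues $\xi_n$. Each is $e_0$ times a polynomial of degree at most $N$, and so has at most $N$ nodes. Therefore $\lambda_n=\xi_n$ for $n<K$. This is the known quasi-exact case.

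For general $N$, consider
\[
\mu(\rho)=\int_0^\infty y_n\,e_0\,z^{\rho}\,\frac{dz}{z},
\]
which converges for all real $\rho$ by (\ref{ends}). Since $H$ is symmetric, (\ref{tri}) gives $(\lambda_n-s_k^2)\mu(k)=(N-k)\mu(k+1)+gk\mu(k-1)$. Comparison with (\ref{P}) yields
\begin{equation}\label{mom}
N(N-1)\cdots(N-k+1)\,\mu(k)=\mu(0)P_k(\lambda_n),\qquad k=1,2,\dots
\end{equation}
On the other hand, $\mu$ \emph{has at most $n$ real zeros}, by a classical argument \cite{polya}. Suppose that it vanished at $n+1$ points $\rho_i$. Some nontrivial combination of the powers $z^{\rho_i}$ vanishes at the $n$ nodes of $y_n$. By Descartes' rule it has at most $n$ positive zeros, counted with multiplicity, so it changes sign at these nodes and nowhere else. Its product with $y_ne_0/z$ then has a fixed sign and a vanishing integral, which is impossible.

Now let $K-1<N<K$ with $K\ge1$. Then $\mu(0)\ne0$, since otherwise (\ref{mom}) would give infinitely many zeros. The product on the left of (\ref{mom}) is positive for $k\le K$ and nonzero for $k=K+1$. We also use Sturm's rule: for $k\le K+1$, the number of sign changes in $P_0(\lambda),\dots,P_k(\lambda)$, zeros omitted, equals the number of eigenvalues of $J_k$ greater than $\lambda$. Three possibilities can now be excluded.
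\begin{itemize}
\item If $\lambda_n<\xi_n$, then $\mu(0),\dots,\mu(K)$ has at least $n+1$ sign changes.
\item If $\lambda_n=\xi_n$, then $\mu(0),\dots,\mu(K-1)$ has $n$ sign changes and $\mu(K)=0$.
\item If $\lambda_n=\eta_n$, then $\mu(0),\dots,\mu(K)$ has $n$ sign changes and $\mu(K+1)=0$.
\end{itemize}
Each gives $\mu$ at least $n+1$ zeros. Hence $\lambda_n>\xi_n$ for $n<K$, and for $n\le K$ the difference $\eta_n-\lambda_n$ keeps one sign on the connected region $g>0$, $K-1<N<K$.

To find that sign, go to the boundary point $\nu=0$, $\beta=K$, with $g$ small. There $N=K-1$ and $b_K=0$, so $J_{K+1}$ splits into $J_K$ and the number $(K+\frac12)^2$. This number exceeds $\xi_0$, which tends to $(K-\frac12)^2$ as $g\to0$. By the quasi-exact case, $\eta_0>\lambda_0$ and $\eta_n=\lambda_{n-1}>\lambda_n$ for $1\le n\le K$. By continuity $\eta_n>\lambda_n$ throughout the region, and $\eta_n\ge\lambda_n$ at $N=K-1$. If instead $N<0$, then $K=0$, and (\ref{mom}) with $n=0$, $k=1$ gives $\lambda_0<s_0^2=\eta_0$ directly.

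Finally, $\eta_K$ is at most the smallest diagonal entry of $J_{K+1}$. The numbers $s_k$ descend in unit steps from $\nu-\frac12$ to $s_K<\frac12-\beta$, so one of them has modulus at most
\[
\omega=\max\left(\tfrac12,\ \tfrac12-\nu,\ \tfrac12-\beta\right).
\]
We have proved the following.

\medskip\noindent\textbf{Result A.} \emph{For all $g>0$ and all real $\nu,\beta$,}
\begin{equation}\label{A}
\xi_n\le\lambda_n\le\eta_n\quad(0\le n<K),\qquad \lambda_K\le\omega^2 .
\end{equation}
\emph{If $N$ is a nonnegative integer, then $\lambda_n=\xi_n$ for $n<K$. Otherwise all these inequalities are strict.}
\medskip

In particular, every level at which
\begin{equation}\label{range}
\Theta>\omega^2
\end{equation}
has $n<K$ nodes and satisfies $\xi_n\le\Theta\le\eta_n$. Condition (\ref{range}) holds at all energies if $B_1\ge|B_2|$ and $L\ge\frac12$, because then $\nu,\beta\ge0$ and $\Theta>L^2$.

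We now turn (\ref{A}) into bounds on the energy. Let $D_\pm=\max(B_\pm,0)^2/(4A_\pm)$ be the depths of the wells $V_S\pm V_V$, and put
\[
W_\pm=V_S\pm V_V+D_\pm\ge0,\qquad \delta=2m-D_+-D_-,\qquad x=E-m+D_+ .
\]
Equation (\ref{kg}) takes the form
\begin{equation}\label{fac}
T=T_0+(W_+-x)(W_-+\delta+x),\qquad T_0=-\frac{d^2}{dr^2}+\frac{L^2-\frac14}{r^2},
\end{equation}
and $T_0\ge0$ by Hardy's inequality. If $B_+>0$, then $T(m)$ has the attractive tail $-2mB_+/r$. It is therefore negative definite on a sufficiently dilated $(n+1)$-dimensional space of test functions, and so
\begin{equation}\label{tail}
f_n(E)<0\quad\text{for $E$ close to $m$.}
\end{equation}

Assume for the moment that $B_+>0$ and $\delta>0$, so that the particle and antiparticle wells do not overlap in energy. For $-\delta\le x\le0$ the operator (\ref{fac}) is positive, so all $f_n$ are positive and there is no level. On the interval $I=(m-D_+,m)$, where $0<x<D_+$, the operator
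\[
\frac{T}{\delta+x}=\frac{T_0+W_+W_-}{\delta+x}-\frac{x}{\delta+x}W_-+W_+-x
\]
is strictly decreasing in $x$. By the min--max principle, so is $f_n/(\delta+x)$; see \cite{langer} for general variational principles of this kind. With (\ref{tail}), it follows that $f_n$ has exactly one zero $E_n$ in $I$, and that $f_n(E)$ has the sign of $E_n-E$. Since $f_n$ increases to infinity with $n$, the $E_n$ increase to $m$. If (\ref{range}) holds, Result A places $E_n$ in the set
\begin{equation}\label{Bn}
\mathcal B_n=\{E\in I:\ n<K,\ \ \xi_n\le\Theta\le\eta_n\}.
\end{equation}
At an end point of $\mathcal B_n$ inside $I$, either $P_K(\Theta)P_{K+1}(\Theta)=0$ or $N$ is an integer. These are algebraic equations for $E$.

To estimate the size of $\mathcal B_n$, take $E\in\mathcal B_n$ and suppose that
\begin{equation}\label{small}
\sigma\equiv\sqrt\Theta\ge2|\beta|+1,\qquad q\equiv\frac{4g(\nu+\beta)}{\sigma^3}\le\frac12 .
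\end{equation}
Here $g(\nu+\beta)=4a(mB_1+EB_2)+4a\kappa\beta$ stays bounded as $E\to m$. Let $h\ge0$ be the first index with $s_h\le\sigma/2$. Since $|s_K|\le|\beta|+\frac12\le\sigma/2$, we have $h\le K$. For $h\le k\le K$,
\[
\Theta-s_k^2\ge\tfrac34\sigma^2,\qquad 0\le b_k=gk\left(s_k+\beta+\tfrac12\right)\le\tfrac14q\sigma^4,
\]
where we used $k\le K\le\nu+\beta$. Define two sequences downwards, as far as $k=h$, by
\[
\tau_k^\pm=\frac{b_k}{\Theta-s_k^2-\tau^\pm_{k+1}},\qquad \tau^+_{K+1}=0,\qquad \tau^-_K=0 .
\]
By induction $0\le\tau_k^\pm\le q\sigma^2/2$, and all denominators are at least $\sigma^2/2$. Subtraction gives $0\le\tau_k^+-\tau_k^-\le q(\tau_{k+1}^+-\tau_{k+1}^-)$ for $k<K$, so that
\begin{equation}\label{tau}
0\le\tau_h^+-\tau_h^-\le\tfrac12\sigma^2q^{K-h+1}.
\end{equation}

Positivity of the denominators shows that the blocks of $J_K-\Theta$ and $J_{K+1}-\Theta$ with indices $k\ge h$ are negative definite. As $\eta_n\ge\Theta$, this forces $h>n$. Hence $s_h>\sigma/2-1$, and
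\[
K-h+1=s_h-s_K+1>\beta+\tfrac12(\sigma-1).
\]
Maximize the two quadratic forms over the components with $k\ge h$. What remains is $J_h-\Theta$ with $\tau_h^-$ or $\tau_h^+$, respectively, added to its last diagonal entry. Let $\phi^-$ and $\phi^+$ be the eigenvalues of index $n$, in decreasing order, of these Schur complements. The elimination preserves the numbers of positive and zero eigenvalues. Restoring the eliminated components can only increase the norm of a vector. The min--max principle therefore gives
\[
\phi^-\le\xi_n-\Theta\le0\le\eta_n-\Theta\le\phi^+ .
\]
Since $\phi^+-\phi^-\le\tau_h^+-\tau_h^-$, Eqs.~(\ref{A}) and (\ref{tau}) yield
\begin{equation}\label{width}
|f_n(E)|\le\eta_n-\xi_n\le\tfrac12\sigma^2q^{\beta+(\sigma-1)/2}.
\end{equation}

It remains to compare $|f_n(E)|$ with $|E-E_n|$. From (\ref{fac}),
\begin{multline*}
\frac{T}{(\delta+x)(D_++x)}-\frac{A_+}{2r^2(D_++x)}\\
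=\frac{T_0+W_+W_--xW_-}{(\delta+x)(D_++x)}+\frac{(A_+/r-B_+)^2}{2A_+(D_++x)}-1 .
\end{multline*}
The factor $x/[(\delta+x)(D_++x)]$ increases while $x^2\le\delta D_+$. So if $\delta\ge D_+$, the right-hand side is nonincreasing on $I$, and so is its min--max value
\[
\frac{f_n}{(\delta+x)(D_++x)}-\frac{A_+}{2(D_++x)} .
\]
Comparing its values at $x$ and at $x_n=E_n-m+D_+$ gives
\[
|f_n(E)|\ge\frac{A_+(\delta+x)}{2(D_++x_n)}\,|E-E_n|\ge\frac{A_+\delta}{4D_+}\,|E-E_n| .
\]
Together with (\ref{width}) this completes the proof of our second result.

\medskip\noindent\textbf{Result B.} \emph{Let $B_+>0$ and $\delta>0$. For every $n$ there is exactly one level $E_n$ with $n$ nodes in $I$. If (\ref{range}) holds on $I$, then $E_n\in\mathcal B_n$. If $\delta\ge D_+$, every $E\in\mathcal B_n$ at which (\ref{small}) holds satisfies}
\begin{equation}\label{B}
|E-E_n|\le\frac{2D_+\sigma^2}{A_+\delta}\;q^{\beta+(\sigma-1)/2}.
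\end{equation}

The only other levels are the antiparticle levels in $(-m,-m+D_-)$. They follow from the symmetry $(E,V_V)\to(-E,-V_V)$, which exchanges the subscripts $+$ and $-$.

We now drop all assumptions other than (\ref{pot}) and construct enclosures of arbitrarily small width. For a bound state $y$ put
\[
\hat y(p)=\int_0^\infty y\,e_0\,e^{-pz}\,\frac{dz}{z}.
\]
By (\ref{ends}), this is analytic for $\operatorname{Re}p>-1$ and bounded for $\operatorname{Re}p\ge-\frac12$. From (\ref{tri}) one finds
\begin{equation}\label{M}
H(e_0e^{-pz})=e_0\,Me^{-pz},\qquad M=p(1+p)\partial_p^2+[(1-2s_0)p-N]\partial_p+s_0^2-gp .
\end{equation}
Thus $\hat y$ solves $MF=\Theta F$. The Jaff\'e substitution \cite{lay}
\[
F=(1+p)^{s_0}U(t),\qquad t=\frac{p}{1+p},
\]
maps $\operatorname{Re}p>-\frac12$ onto $|t|<1$. With $c_0=(\nu-\frac12)(\beta-\frac12)$ it gives
\[
t(1-t)U''-[t+N(1-t)]U'-c_0U=\left[\frac{\Theta}{1-t}+\frac{gt}{(1-t)^2}\right]U .
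\]
A series $U=\sum u_jt^j$ solves this equation when
\begin{equation}\label{rec}
\begin{gathered}
(j+1)(j-N)u_{j+1}=[j(j-N)+c_0+\Theta]u_j+(\Theta+g)v_j+gw_j,\\
v_{j+1}=v_j+u_j,\qquad w_{j+1}=w_j+v_j,\qquad v_0=w_0=0 .
\end{gathered}
\end{equation}
We take $u_0=1/\Gamma(-N)$. By induction, $u_j$, $v_j$ and $w_j$ are polynomials in $g,\nu,\beta,\Theta$ divided by $\Gamma(j-N)$, which defines them for integer $N$ as well. From now on $F$ denotes this Frobenius solution. It is analytic in $E$, and in $p$ off the cut $(-\infty,-1]$. By (\ref{P}) and (\ref{M}) its Taylor series is
\[
F(p)=\sum_{k\ge0}\frac{P_k(\Theta)\,p^k}{k!\,\Gamma(k-N)} .
\]

Thus $F\equiv0$ exactly when $N$ is a nonnegative integer and $P_{N+1}(\Theta)=0$, which is a quasi-exact level. At every other level $F$ is a multiple of $\hat y$. This is clear unless $N$ is a nonnegative integer, since the solution analytic at $p=0$ is then unique up to a factor. If $N$ is a nonnegative integer and $P_{N+1}(\Theta)\ne0$, Eq.~(\ref{mom}) gives $\mu(0)=\dots=\mu(N)=0$. Then $\hat y$ and $F$ both belong to the exponent $N+1$ and are again proportional. Cauchy's estimate applied to $U$ now shows that
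\begin{equation}\label{poly}
\text{at a level, $u_j$, $v_j$ and $w_j$ grow at most like a power of $j$.}
\end{equation}

In the variable $\sqrt{gp}$, the equation $MF=\Theta F$ has an irregular singularity of rank one at infinity. It has a solution $F_-\sim p^{s_0-1/4}e^{-2\sqrt{gp}}$ that is analytic in $E$. This asymptotic form holds for $|\arg p|\le\pi$, locally uniformly in $E$, and may be differentiated \cite{olver}. The weighted Wronskian
\[
\Delta(E)=p^{-N}(1+p)^{N+1-2s_0}\,(FF_-'-F'F_-)
\]
is independent of $p>0$ and analytic in $E$. It vanishes at a level, because $F$ is then bounded for $p>0$.

Conversely, let $\Delta(E)=0$. If $F\equiv0$, then $E$ is a quasi-exact level. Otherwise $F$ is a nonzero multiple of $F_-$, and decays faster than any power in $\operatorname{Re}p\ge-\frac12$. Its inverse Laplace transform $\varphi(z)$ is smooth, vanishes for $z\le0$, and is $O(e^{-z/2})$ together with its derivatives. By (\ref{M}) and integration by parts, $y=z\varphi/e_0$ solves $Hy=\Theta y$. A lower sign in (\ref{ends}) would make $\varphi$ asymptotic to a power of $z$ at $0$ or at $\infty$, which is excluded. So \emph{the zeros of $\Delta$ are exactly the levels}.

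The function $\Delta$ is not identically zero. Indeed, no $f_n$ vanishes identically. This follows from (\ref{tail}) if $B_+>0$, from its mirror image if $B_->0$, and from the positivity of (\ref{fac}) if $B_\pm\le0$. Since the $f_n$ are analytic, the levels form a countable set.

The levels can be detected by an indefinite Lyapunov form, a standard device in the theory of dichotomies \cite{coppel}. For $j\ge1$ put
\begin{equation}\label{Q}
\begin{gathered}
\epsilon_j=(g/j^2)^{1/3},\qquad X_j=(X^1_j,X^2_j,X^3_j)=j\,(u_j,\ \epsilon_jv_j,\ \epsilon_j^2w_j),\\
Q_j(E)=2\,(X_j^1X_j^2+X_j^2X_j^3+X_j^3X_j^1),
\end{gathered}
\end{equation}
where superscripts on $X$ label components. The product $\Gamma(j-N)^2Q_j$ is a polynomial in $g^{1/3},\nu,\beta,\Theta$, so for $j>N$ the condition $Q_j\le0$ is an algebraic inequality for $E$. Fix a compact interval $I'\subset(-m,m)$, and an integer $j_0$ such that on $I'$
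\begin{equation}\label{j0}
j\ge2|N|,\qquad \frac{12}{j}\le\epsilon_j\le\frac14,\qquad |c_0+\Theta|+\frac{|\Theta+g|}{\epsilon_j}+|N|j\epsilon_j\le\frac j4
\end{equation}
for $j=j_0$. Any sufficiently large $j_0$ will do, and the conditions then hold for all $j\ge j_0$.

In these variables (\ref{rec}) reads
\begin{align*}
X^1_{j+1}&=X_j^1+\epsilon_jX_j^3+\frac{(c_0+\Theta)X_j^1+(\Theta+g)\epsilon_j^{-1}X_j^2+Nj\epsilon_jX_j^3}{j(j-N)},\\
X^2_{j+1}&=(1+1/j)^{1/3}\,(X_j^2+\epsilon_jX_j^1),\\
X^3_{j+1}&=(1+1/j)^{-1/3}\,(X_j^3+\epsilon_jX_j^2).
\end{align*}
Hence, for $j\ge j_0$,
\begin{equation}\label{step}
X_{j+1}=(1+\epsilon_j\Pi+R_j)X_j,\qquad \|R_j\|\le\frac1{2j}+\frac54\cdot\frac1{3j}<\frac1j,
\end{equation}
where $\Pi$ is a cyclic permutation matrix. The form $Q_j$ has the matrix $\Sigma=\Pi+\Pi^T$, with eigenvalues $2,-1,-1$. Therefore
\[
(1+\epsilon\Pi)^T\Sigma(1+\epsilon\Pi)-\Sigma=\epsilon\Sigma^2+\epsilon^2\Sigma\ge\epsilon-\epsilon^2 .
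\]
The term $R_j$ changes $Q_{j+1}$ by at most $(5/j+2/j^2)|X_j|^2\le6|X_j|^2/j$. By (\ref{j0}) we arrive at
\begin{equation}\label{mono}
Q_{j+1}\ge Q_j+\tfrac14\epsilon_j|X_j|^2\qquad(j\ge j_0).
\end{equation}
If $Q_j>0$ for some $j\ge j_0$, then $Q_{i+1}\ge(1+\epsilon_i/8)Q_i$ for all $i\ge j$, and $Q_i$ grows faster than any power. By (\ref{poly}), $E$ is then not a level.

Suppose instead that $Q_j\le0$ for one $j>j_0$. Below, $C$ denotes constants independent of $j$ and of $E\in I'$. By (\ref{mono}), $\epsilon_i|X_i|^2\le4|Q_{j_0}|$ for $j_0\le i<j$, so that $|X_i|\le Ci$ for $1\le i\le j$. For $i\ge j$, Eq.~(\ref{step}) gives $|X_{i+1}|\le(1+1/i)e^{\epsilon_i}|X_i|$. Hence, for all $i$,
\[
|u_i|\le C\left[1+e^{3(gi)^{1/3}-3(gj)^{1/3}}\right].
\]
Choose $p=9/(4\epsilon_j)$, so that $2\sqrt{gp}=3(gj)^{1/3}$. We have $t\le e^{-1/(p+1)}$, and the inequality of arithmetic and geometric means gives
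\[
3(gi)^{1/3}\le2\sqrt{g(p+2)}+\frac{i}{p+2}.
\]
It follows that $|u_i|t^i\le Ce^{-i/[(p+1)(p+2)]}$, and so $|U(t)|+|U'(t)|\le Cp^4$. Evaluating the Wronskian at this $p$, we find
\begin{equation}\label{rate}
|\Delta(E)|\le Cj^{C}e^{-3(gj)^{1/3}} .
\end{equation}
If $Q_j\le0$ for all $j\ge j_0$, then $\Delta(E)=0$ and $E$ is a level. Moreover, $\Delta$ has finitely many zeros in $I'$, each of finite order, so (\ref{rate}) bounds the distance from $E$ to the nearest one. This proves the exact quantization condition.

\medskip\noindent\textbf{Result C.} \emph{Let $A_1>|A_2|$, and let $B_1$, $B_2$ and $L$ be arbitrary. An energy $E\in I'$ is a level if and only if}
\begin{equation}\label{C}
Q_j(E)\le0\qquad\text{\emph{for all }}j\ge j_0 .
\end{equation}
\emph{The sets $\{E\in I':Q_j(E)\le0\}$ decrease as $j\ge j_0$ increases. If $I'$ contains levels, these sets contain all of them and lie within a distance $C\exp(-C'j^{1/3})$ of them, for some $C,C'>0$. Otherwise the sets are empty for large $j$.}
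\medskip

As a check, let $N$ be a nonnegative integer, $c=1-\beta$ and $G=\Theta-(c-\frac12)^2$. For $N=0,1,2$ the equation $P_{N+1}(\Theta)=0$ becomes, respectively,
\begin{gather*}
G=0,\qquad G^2-2cG-g=0,\\
G^3-2(3c+1)G^2+4(2c^2+c-g)G+4g(2c+1)=0 .
\end{gather*}
These are the constraints $\mathcal G_0,\mathcal G_1,\mathcal G_2$ of \cite{saad}. The ground state proposed in \cite{kocak} is a multiple of $\sqrt r\,e_0$. By (\ref{tri}) it solves the K-G equation only when $N=0$ and $G=0$.

We close with three special cases.

\textbf{(1)} Take a pure scalar well of depth $D$ with its minimum at $r_0$, so that $V_V=0$, $A_1=Dr_0^2$ and $B_1=2Dr_0$. With $\gamma^2=2mDr_0^2$ one has $\beta=\gamma\sqrt{2D/m}$ and
\[
\Theta=L^2+\gamma^2\Big(1+\frac{2D}{m}+\frac\kappa m\Big),\qquad q\le8\sqrt{2D/m},\qquad A_+\delta=\gamma^2\Big(1-\frac Dm\Big).
\]
Let $L=\frac12$, $\gamma\ge2$ and $D\le m/512$. Then $\kappa\le m/16$ on $I$, all the hypotheses of Result B hold there, and (\ref{B}) gives
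\begin{equation}
|E-E_n|\le3D\left(\frac{128D}{m}\right)^{(\gamma-1)/4}\qquad\text{for all $n$ and all }E\in\mathcal B_n .
\end{equation}
For $D/m=10^{-8}$ and $\gamma=25$, values typical of the hydrogen molecule, the right-hand side is less than $2\times10^{-35}D$. The antiparticle levels are $-E_n$.

The spectrum proposed in \cite{kocak} is equivalent to
\begin{equation}\label{kocak}
\nu=n+\tfrac12+\sqrt{L^2+2(mA_1+EA_2)}
\end{equation}
with $L=\frac12$. This is the condition for (\ref{kg}), with $V_S^2-V_V^2$ deleted, to have a Laguerre solution $\chi$ with $n$ nodes. For a pure scalar well, and more generally for $V_V=\alpha V_S$ with $|\alpha|<1$, the deleted term is positive almost everywhere. If (\ref{kg}) had a bound state $\psi$ with $n$ nodes at the same energy, Sturm's comparison would put a node of $\chi$ inside each of the $n+1$ nodal intervals of $\psi$. The two end intervals are included, since the Wronskian of $\psi$ and $\chi$ vanishes at $0$ and $\infty$. Thus (\ref{kocak}) fails for every level of these potentials.

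\textbf{(2)} If $|A_2|>|A_1|$, as for a pure vector Kratzer potential, the $r^{-4}$ term in (\ref{kg}) is attractive. Then $a$ and $\beta$ are imaginary, and every solution is $O(r)$ at the origin. Every $E$ in $(-m,m)$ therefore admits a square integrable solution that vanishes at $r=0$. No discrete spectrum is defined without an additional boundary condition \cite{case}, which is why these couplings were excluded in (\ref{pot}).

\textbf{(3)} For $V_V=\alpha V_S$ with $\alpha\to\pm1$, both $g$ and $\beta$ tend to zero. At $g=\beta=0$ the matrices are diagonal and $\xi_n=\eta_n=s_n^2$ for $n<K$. The two inequalities in (\ref{Bn}) then collapse to (\ref{kocak}), which for $V_V=\pm V_S$ is the known exact spectrum \cite{qiang,saad}.

Result A concerns only the operator (\ref{H}), so it also bounds the lowest $K$ levels of the Razavy and double Morse wells away from their solvable couplings. We have not treated attractive scalar cores, the border $A_1=|A_2|$ with $V_V\ne\pm V_S$, or non-real K-G frequencies. Whether a similar interlacing holds for the Dirac equation is left open.

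\begin{thebibliography}{99}
\bibitem{qiang} W.-C. Qiang, Chin. Phys. \textbf{12} (2003) 1054.
\bibitem{castro} A. S. de Castro, Phys. Lett. A \textbf{338} (2005) 81; arXiv:hep-th/0502201.
\bibitem{kocak} M. Ko\c{c}ak, \emph{Bound state solutions of Klein-Gordon equation with the Kratzer potential}, arXiv:quant-ph/0604175.
\bibitem{saad} N. Saad, R. L. Hall and H. Ciftci, \emph{The Klein-Gordon equation with the Kratzer potential in $d$ dimensions}, arXiv:0802.1022.
\bibitem{agboola} D. Agboola and Y.-Z. Zhang, \emph{Novel quasi-exactly solvable models with anharmonic singular potentials}, arXiv:1201.3427.
\bibitem{razavy} M. Razavy, Am. J. Phys. \textbf{48} (1980) 285; V. V. Ulyanov and O. B. Zaslavskii, Phys. Rep. \textbf{216} (1992) 179.
\bibitem{bender} C. M. Bender and G. V. Dunne, J. Math. Phys. \textbf{37} (1996) 6; F. Finkel, A. Gonz\'alez-L\'opez and M. A. Rodr\'{\i}guez, arXiv:math-ph/9905020.
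\bibitem{lay} G. Jaff\'e, Z. Phys. \textbf{87} (1934) 535; W. Lay, Teor. Mat. Fiz. \textbf{101} (1994) 360.
\bibitem{abad} J. Abad, F. J. G\'omez and J. Sesma, arXiv:0811.1172; J. Abad and J. Sesma, arXiv:0907.4431.
\bibitem{bonelli} G. Bonelli, C. Iossa, D. Panea Lichtig and A. Tanzini, Commun. Math. Phys. \textbf{397} (2023) 635.
\bibitem{ren} J. Ren and X. Wu, \emph{Power-law tunneling in the Razavy hyperbolic double well: Heun connection formulas and their resonances}, arXiv:2611.34588.
\bibitem{handy} C. R. Handy and D. Bessis, Phys. Rev. Lett. \textbf{55} (1985) 931; C. R. Handy, D. Vrinceanu and R. Gupta, arXiv:1402.5868; C. R. Handy, arXiv:2011.15011.
\bibitem{kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, 1976), Ch.~VII.
\bibitem{polya} G. P\'olya and G. Szeg\H{o}, \emph{Problems and Theorems in Analysis II} (Springer, 1976), Part V, Ch.~1.
\bibitem{langer} M. Langer and C. Tretter, J. Math. Phys. \textbf{47} (2006) 103506.
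\bibitem{olver} F. W. J. Olver, \emph{Asymptotics and Special Functions} (Academic Press, 1974), Chs.~5--7.
\bibitem{coppel} W. A. Coppel, \emph{Dichotomies in Stability Theory} (Springer, 1978).
\bibitem{case} K. M. Case, Phys. Rev. \textbf{80} (1950) 797.
\end{thebibliography}
\end{document}
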